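# Closed one-forms on loop groups are exact: a short proof by removing the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact simply connected Lie group. Aida proved, using rough paths, that closed one-forms on the based loop group with pinned Wiener measure are exact, and that $L^2$ harmonic one-forms vanish. We give a short elementary proof. We close each path into a loop using the logarithm of its endpoint and pull the form back to the whole path group. The resulting singularity along the cut locus is removable, so the Gaussian Poincaré lemma applies. The proof needs no smoothness of the form and gives an integrable primitive with a norm bound.

## 1. Introduction

### Setting

Let $G$ be a compact, connected, simply connected Lie group with a bi-invariant metric and Lie algebra $\mathfrak g$. We realise $G$ as a group of orthogonal matrices. Let $P$ be the group of continuous paths $\gamma:[0,1]\to G$ with $\gamma_0=e$, and let $L=\{\gamma\in P:\gamma_1=e\}$. Write $\nu$ for the law of Brownian motion, $\kappa_t$ for the density of $\gamma_t$, and $\nu_a$ for the law of the bridge from $e$ to $a$. Thus
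$$\nu=\int_G\nu_a\,\kappa_1(a)\,da .$$
We write $\|\cdot\|_s$ for the norm of $L^s(\nu_e)$.

Let $H$ be the Cameron–Martin space of $\mathfrak g$-valued paths, and let $H_0=\{h\in H:h_1=0\}$. A *cylindrical function* is a smooth function of finitely many values $\gamma_{t_i}$. Its differential is
$$df(h)=\partial_hf=\tfrac{d}{d\varepsilon}\big|_{0}f(e^{\varepsilon h}\gamma),$$
with $h\in H$ on $P$ and $h\in H_0$ on $L$. The space $\mathbb D^{1,r}(L)$ is the completion of the cylindrical functions in the norm $\|f\|_r+\|df\|_r$.

One-forms on $P$ and $L$ are Borel maps into $H^*$ and $H_0^*$ respectively. A *cylindrical form* is a finite sum of cylindrical functions times constant forms. The exterior derivative is
$$d\alpha(h,k)=\partial_h(\alpha(k))-\partial_k(\alpha(h))+\alpha([h,k]).$$

Put $b_t=\int_0^t(\circ d\gamma_s)\gamma_s^{-1}$ and $\delta_h=\int_0^1\langle\dot h,db\rangle$. The integration by parts formula on $L$ [MM, G] says that, for $h\in H_0$, the variable $\delta_h$ has all moments under $\nu_e$ and the formal adjoint of $\partial_h$ is
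$$\partial_h^*=-\partial_h+\delta_h. \tag{1}$$
This makes $d$ closable and defines $d^*$. The Hodge–Kodaira operator $\square$ on one-forms [FF2] is the nonnegative operator associated with the closure of $\|d\alpha\|_2^2+\|d^*\alpha\|_2^2$ on cylindrical forms.

We call a one-form $\alpha\in L^p(\nu_e)$, $p>1$, **closed** if
$$\int_L\big(\alpha(k)\,\partial_h^*\phi-\alpha(h)\,\partial_k^*\phi+\alpha([h,k])\,\phi\big)\,d\nu_e=0 \tag{2}$$
for all $h,k\in H_0$ and all cylindrical $\phi$. This says that $\alpha$ annihilates every $d^*(\phi\,h\wedge k)$. By (1), a Sobolev form with $d\alpha=0$ is closed in this sense.

### Previous results

Vanishing theorems were proved by Shigekawa [Sh1] on Wiener space, by Fang and Franchi [FF1] on path groups, and in degree one by Elworthy and Yang [EY] on Riemannian path spaces. For loop spaces, Kusuoka [K] announced a Hodge theory on submanifolds of Wiener space. For loop groups, Aida proved the following [A2, Theorems 2.2 and 2.4].

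**Theorem A.** *Let $1<p<2$ and let $\alpha\in L^2\cap\mathbb D^{\infty,p}$ be a one-form on $L$ with $d\alpha=0$. There is a measurable function $f$ with these properties.*

1. *If $\psi_K$ is smooth, equals the identity on $[-K,K]$, and equals $\pm(K+1)$ beyond $\pm(K+1)$, then $\psi_K(f)\in\mathbb D^{1,2}(L)$ and $d\psi_K(f)=\psi_K'(f)\alpha$.*
2. *For $h\in H_0$ and $\varepsilon\ge0$, we have $f(e^{\varepsilon h}\gamma)-f(\gamma)=\int_0^\varepsilon\alpha(e^{sh}\gamma)(h)\,ds$ almost surely.*
3. *As $\varepsilon\to0$, $\varepsilon^{-1}(f(e^{\varepsilon h}\,\cdot)-f)\to\alpha(h)$ in $L^q(\nu_e)$ for every $q<p$.*

**Theorem B.** *We have $\ker\square=\{0\}$, and*
$$L^2(\nu_e;H_0^*)=\overline{\{df: f\text{ a cylindrical function}\}}\ \oplus\ \overline{\{d^*\omega:\omega\text{ a cylindrical two-form}\}}.$$

Aida also gives a version of Theorem A on a submanifold of Wiener space [A2, Theorem 2.1].

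To my knowledge, [A2] contains the only complete proof of these theorems. It establishes a Poincaré lemma on non-convex rough-path balls, covers a tubular neighbourhood of the loops by such balls, and glues the local primitives using $\pi_2(G)=0$. It also uses quasi-sure analysis, a Weitzenböck formula, elliptic regularity and two essential self-adjointness theorems.

### What is new

We prove the following stronger statement without any of those tools.

**Theorem 1.** *Let $1<r<p\le2$ and let $\alpha\in L^p(\nu_e;H_0^*)$ be closed. Then $\alpha=df$ for some $f\in\mathbb D^{1,r}(L)$ with*
$$\|f\|_r\le C(G,p,r)\,\|\alpha\|_p .$$
*If $p=2$, then $\psi(f)\in\mathbb D^{1,2}(L)$ and $d\psi(f)=\psi'(f)\alpha$ for every bounded smooth $\psi$ with bounded derivative.*

Theorems A and B follow in a few lines (§5). The submanifold version also follows, with its cutoff functions replaced by the constant $1$ (§6).

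The proof uses the map
$$\Phi:P\to L,\qquad \Phi(\gamma)_t=e^{-t\log\gamma_1}\gamma_t .$$
For $\gamma_1$ near $e$, this is the retraction used in [G] and [A2]. The new step is to use it on all of $P$, where it is defined unless $\gamma_1$ lies in the cut locus of $e$.

For $G=SU(2)=S^3$ the cut locus is the antipode. At distance $\rho$ from it, $\Phi^*\alpha$ has size $\rho^{-1}$. A cutoff at that scale has gradient $\rho^{-1}$ on a set of volume $\rho^3$. Cutting off therefore changes $d\Phi^*\alpha$ by only $O(\rho)$ in $L^1$, so $\Phi^*\alpha$ is closed on the whole of $P$. There is then nothing to localise or glue. The geometric fact behind this, that the singular elements of $G$ have codimension at least three, goes back to Weyl and underlies Cartan's proof that $\pi_2(G)=0$.

Besides (1) and textbook Itô and Malliavin calculus, §§2–5 use two classical results.

* **Cut points** (Crittenden [C]; see also [CE, Ch. 5]). In a compact simply connected symmetric space, the cut point along each geodesic is its first conjugate point.
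* **The Gaussian Poincaré inequality** [Pi]. For $1<q<\infty$ and a standard Gaussian measure,
$$\|F-EF\|_{L^q}\le C_q\|DF\|_{L^q}, \tag{3}$$
with $C_q$ independent of the dimension. It therefore holds on Wiener space. By truncation, it applies to every $F\in W^{1,q}_{\rm loc}(\mathbb R^m)$ whose gradient is in Gaussian $L^q$, and such an $F$ lies in $\mathbb D^{1,q}$.

**Conventions.** A form on $P$ or $L$ is *elementary* if it is the pull-back of a smooth form on some $G^m$ under $\gamma\mapsto(\gamma_{t_1},\dots,\gamma_{t_m})$. On elementary forms, $d$ is the ordinary exterior derivative. In §§3–4, two-forms are measured by $|\omega|=\sup_{|h|,|k|\le1}|\omega(h,k)|$. Note that $|[h,k]|\le C|h||k|$ in $H$. Constants $C$ may change from line to line.

## 2. The logarithm

This section is where simple connectivity enters.

**Lemma 2.** *There are an open set $G'\ni e$ of full measure in $G$, a bounded smooth right inverse $\log:G'\to\mathfrak g$ of $\exp$ with $\log e=0$, a smooth function $J:G'\to(0,1]$, and functions $\chi_n\in C_c^\infty(G';[0,1])$ tending pointwise to $1$, such that*
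$$\int_{G'}J^{-1}\,da<\infty,\qquad \|d\log\|\le J^{-1/2},\qquad |d\chi_n|\le CJ^{-1/2}\,\mathbf 1_{\{J\le2/n\}} .$$

*Proof.* In the right trivialisation, the differential of $\exp$ at $v$ is
$$M(v)=\int_0^1e^{s\,\mathrm{ad}\,v}\,ds .$$
Since $\mathrm{ad}\,v$ is skew, $\mathfrak g$ is the orthogonal sum of $\ker\mathrm{ad}\,v$ and of planes on which $\mathrm{ad}\,v$ acts as multiplication by $i\theta_l$, with $\theta_l>0$. On the kernel, $M(v)$ is the identity. On the $l$-th plane it is a rotation times the scalar
$$m_l=\frac{|\sin(\theta_l/2)|}{\theta_l/2}\le 1 .$$

Let $V=\{v:\|\mathrm{ad}\,v\|<2\pi\}$. It is bounded because $\mathfrak g$ has trivial centre. By the description of $M$, its boundary is the first conjugate locus. By Crittenden's theorem, $\exp$ maps $V$ diffeomorphically onto the complement $G'$ of the cut locus, and the cut locus is a null set. Let $\log$ be the inverse map.

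Put $j=\det M=\prod_l m_l^2$ and $J=j\circ\log$. Then $0<j\le1$ on $V$ and $j=0$ on $\partial V$. Moreover,
$$\|M^{-1}\|\le j^{-1/2},\qquad \int_{G'}J^{-1}\,da=\operatorname{vol}(V)<\infty .$$

Jacobi's formula for the derivative of a determinant gives $|\nabla j|\le Cj\|M^{-1}\|\le Cj^{1/2}$. Since $j$ is $\mathrm{Ad}$-invariant, $\nabla j(v)$ is orthogonal to $[\mathfrak g,v]$. It therefore lies in $\ker\mathrm{ad}\,v$, where $M(v)$ and its transpose are the identity. Hence $|dJ|=|\nabla j|\circ\log\le CJ^{1/2}$.

Finally, take $\chi_n=\eta(nJ)$, where $\eta:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Its support is compact because $j=0$ on $\partial V$. Where $d\chi_n\neq0$ we have $n\le2/J$, so $|d\chi_n|\le CnJ^{1/2}\le CJ^{-1/2}$. ∎

## 3. Three tools

The lemmas of this section are versions of known facts. We prove them in full.

### Translating bridges

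The first is a weak form of the quasi-invariance theorem of [MM, G].

**Lemma 3.** *Let $1\le q<s<\infty$ and $R>0$. There is a constant $C$ such that*
$$\|g(c\,\cdot)\|_{L^q(\nu_a)}\le C\,\|g\|_{L^s(\nu_{c_1a})}$$
*for every $a\in G$, every Borel function $g$, and every absolutely continuous $c\in P$ with $\int_0^1|\dot cc^{-1}|^2dt\le R$.*

*Proof.* Replacing $g$ by $|g|^q$, we may assume $q=1$ and $g\ge0$. Let $s'$ be the exponent conjugate to $s$.

Under $\nu$, the process $b$ is a Brownian motion and $d\gamma=(\circ db)\gamma$. The path $c\gamma$ solves the same equation driven by $\int\mathrm{Ad}(c)\,db+\int u\,dt$, where $u=\dot cc^{-1}$. The first term is again a Brownian motion. By the Cameron–Martin theorem, the law of $c\gamma$ is $Z\nu$, where
$$Z=\exp\Big(\int_0^1\langle u,db\rangle-\frac12\int_0^1|u|^2dt\Big).$$

Write $Z=Z_1Z_2$, the factors coming from $[0,\frac12]$ and $[\frac12,1]$. Conditionally on the increments of $b$ over either half, $\gamma_1$ has density at most $\sup\kappa_{1/2}$. Since $Z^{s'}\le Z_1^{2s'}+Z_2^{2s'}$, it follows that $\int\varphi(\gamma_1)Z^{s'}d\nu\le C$ for every probability density $\varphi$ on $G$. Hölder's inequality now gives
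$$\int\varphi(c_1\gamma_1)\,g(c\gamma)\,d\nu=\int\varphi(\gamma_1)\,g\,Z\,d\nu\le C\Big(\int\varphi(\gamma_1)\,g^s\,d\nu\Big)^{1/s}.$$

Suppose $g$ is a continuous function of finitely many values $\gamma_{t_i}$. Integrals of such functions against $\nu_x$ are continuous in $x$. Letting $\varphi$ concentrate at $c_1a$ proves the inequality for this $g$, since $\kappa_1$ is bounded above and away from zero. These functions are dense in $L^s$ of any finite Borel measure on $P$. The inequality therefore extends to bounded Borel $g$, and then to all $g$ by monotone convergence. ∎

### Finite-dimensional approximation

The second lemma conditions on finitely many coordinates, a standard device in proofs of Markov uniqueness (compare [RZ]).

**Lemma 4.**

(a) *If $\alpha\in L^p(\nu_e)$ is closed and $1<s<p<\infty$, there are elementary one-forms $\alpha_n$ on $L$ with $\|\alpha_n-\alpha\|_s\to0$ and $\|d\alpha_n\|_s\to0$.*

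(b) *If $g\in\mathbb D^{1,r}(L)$ is bounded, $r>1$, and $dg\in L^2$, then $g\in\mathbb D^{1,2}(L)$.*

*Proof.* Let $n\ge2$ run through the powers of $2$, and put $t_i=i/n$. Let $E$ be expectation under $\nu_e$, and let $E_n$ be conditional expectation given $(\gamma_{t_1},\dots,\gamma_{t_{n-1}})$. This vector has a smooth positive density on $G^{n-1}$. Let $\Pi_n$ be linear interpolation at the $t_i$. It is the orthogonal projection of $H_0$ onto a subspace $H_n\cong\mathfrak g^{n-1}$, and $\Pi_n\to I$ strongly.

Define a one-form by $R_n(h)=\delta_{\Pi_nh}-E_n\delta_{\Pi_nh}$. We claim that
$$\sup_n\|R_n\|_m<\infty\qquad\text{for all } 2\le m<\infty. \tag{4}$$
With $\Delta_ib=b_{t_i}-b_{t_{i-1}}$, the Cauchy–Schwarz inequality gives
$$|R_n|^2\le n\sum_{i=1}^n|\Delta_ib-E_n\Delta_ib|^2 .$$
The path $x_t=\gamma_t\gamma_{t_{i-1}}^{-1}$, $t\in[t_{i-1},t_i]$, solves $dx=(\circ db)x$. Under $\nu$, therefore,
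$$x_{t_i}-I-\Delta_ib=\int_{t_{i-1}}^{t_i}db_t\,(x_t-I)+O(1/n),$$
which is $O(1/n)$ in $L^m(\nu)$ by Burkholder's inequality. The law of $x$ under $\nu_e$ has density $\kappa_{1-1/n}(x_{t_i})/\kappa_1(e)\le C$ with respect to its law under $\nu$, so the same bound holds in $L^m(\nu_e)$. Since $E_nx_{t_i}=x_{t_i}$, we get $\|\Delta_ib-E_n\Delta_ib\|_m\le C/n$. This proves (4).

For $h\in H_n$, formula (1) shows that the adjoint of $\partial_h$ on $G^{n-1}$, with respect to the marginal law, is $-\partial_h+E_n\delta_h$. Also $E_nR_n=0$. So for $g\in L^p(\nu_e)$ and $\phi\in C^\infty(G^{n-1})$, the distributional derivative of $E_ng$ satisfies
$$\langle\partial_hE_ng,\phi\rangle=E\big[g\,(-\partial_h\phi+\phi E_n\delta_h)\big]=E[g\,\partial_h^*\phi]-E\big[(g-E_ng)R_n(h)\,\phi\big]. \tag{5}$$

(a) Regard $\alpha_n=(E_n\alpha)\circ\Pi_n$ as a one-form on $G^{n-1}$. By martingale convergence, both $E_n\alpha$ and $\alpha_n$ tend to $\alpha$ in $L^p$. For $h,k\in H_n$, equations (5) and (2) give
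$$d\alpha_n(h,k)=(\alpha_n-E_n\alpha)([h,k])-E_n\big[R_n\wedge(\alpha-E_n\alpha)\big](h,k)$$
in the sense of distributions. By (4) and Hölder's inequality, $\|d\alpha_n\|_s\to0$. Now make each $\alpha_n$ smooth by convolution on the compact group $G^{n-1}$, which commutes with $d$.

(b) By (5),
$$dE_ng=E_n\big[dg\circ\Pi_n-(g-E_ng)R_n\big].$$
Hence $E_ng\in W^{1,2}(G^{n-1})\subset\mathbb D^{1,2}(L)$. Since $\|g-E_ng\|_4\to0$, estimate (4) shows that $dE_ng\to dg$ in $L^2$. ∎

### The Poincaré lemma on the path group

The third lemma is an $L^q$ version of the degree-one case of [Sh1, FF1].

Let $(W,\mu)$ be the Wiener space over $\mathfrak g$, with Malliavin derivative $D$. Let $X:W\to P$ solve $dX=X\circ dw$ with $X_0=e$. Then $X$ has law $\nu$, its matrix entries are Malliavin smooth, and
$$D_hX_t=(Uh)_tX_t,\qquad (Uh)_t=\int_0^t\mathrm{Ad}(X_s)\dot h_s\,ds. \tag{6}$$
The random operator $U$ is orthogonal on $H$. For a form on $P$, the pull-back $X^*$ evaluates it at $X$ and composes each argument with $U$. It preserves pointwise norms, and $D(F\circ X)=X^*dF$ for cylindrical $F$.

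**Lemma 5.** *Let $1<q<\infty$ and $\beta\in L^q(\nu;H^*)$. Suppose there are elementary one-forms $\beta_n$ with $\beta_n\to\beta$ and $d\beta_n\to0$ in $L^1(\nu)$. Then there are cylindrical functions $F_n$ such that $dF_n\to\beta$ in $L^q(\nu)$, and $F_n$ converges in $L^q(\nu)$ to a limit of norm at most $C_q\|\beta\|_{L^q(\nu)}$.*

*Proof.* Put $B=X^*\beta$ and $B_n=X^*\beta_n$. Each $\beta_n$ is a finite sum of forms $\phi\,d\psi$ with $\phi,\psi$ cylindrical. Since $D_h$ and $D_k$ commute,
$$D_h(B_n(k))-D_k(B_n(h))=(X^*d\beta_n)(h,k)\longrightarrow0\quad\text{in }L^1(\mu).$$

Take an orthonormal basis $(h_i)$ of $H$, with Gaussian coordinates $\xi_i=\int\langle\dot h_i,dw\rangle$. Conditioning on $\xi_1,\dots,\xi_m$ commutes with $D_{h_i}$ for $i\le m$. So the vector field
$$\big(E[B(h_i)\mid\xi_1,\dots,\xi_m]\big)_{i\le m}$$
on $\mathbb R^m$ is curl-free in the sense of distributions. It is therefore the gradient of some $u_m\in W^{1,q}_{\rm loc}(\mathbb R^m)$. By (3), $u_m\in\mathbb D^{1,q}(W)$, and we normalise it to have mean zero. Martingale convergence gives $Du_m\to B$ in $L^q$. Applying (3) to differences, we find that $u_m$ converges in $\mathbb D^{1,q}(W)$ to some $u$ with $Du=B$ and $\|u\|_{L^q}\le C_q\|B\|_{L^q}$.

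It remains to check that the functions $F\circ X$, with $F$ cylindrical, are dense in $\mathbb D^{1,q}(W)$. Fix $t$, put $t_i=it/n$, and let $\lambda$ be a linear projection from matrices onto $\mathfrak g$. Set $Y_n=\sum_{i=1}^n\lambda(X_{t_{i-1}}^{-1}X_{t_i})$. By (6),
$$D_hY_n=\sum_i\int_{t_{i-1}}^{t_i}\lambda\big(X_{t_{i-1}}^{-1}X_s\,\dot h_s\,X_s^{-1}X_{t_i}\big)\,ds .$$
Continuity of paths and bounded convergence give $DY_n\to Dw_t$ in $L^q$. By (3), $Y_n-EY_n\to w_t$ in $\mathbb D^{1,q}(W)$. This suffices, because the functions $\varphi(w_{s_1},\dots,w_{s_l})$ with $\varphi\in C_b^\infty$ are dense. ∎

## 4. Proof of Theorem 1

Assume $\alpha\ne0$, fix a Borel version of it, and choose exponents $r<q<s<p$.

**Step 1: pull back to the path group.** For $\gamma_1=a\in G'$ put $v=\log a$ and $\Phi(\gamma)_t=e^{-tv}\gamma_t$. Thus $\Phi:P\to L$ is defined $\nu$-almost everywhere. Differentiating $\Phi(e^{\varepsilon h}\gamma)$ shows that its right-trivialised derivative is the operator $A_a:H\to H_0$ given by
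$$(A_ah)_t=\mathrm{Ad}(e^{-tv})h_t-t\,M(-tv)M(v)^{-1}h_1 .$$
Since $v$ is bounded, Lemma 2 gives $\|A_a\|\le CJ(a)^{-1/2}$. So for an $l$-form $\omega$ on $L$, with $l=1,2$,
$$|\Phi^*\omega|\le C\,J(\gamma_1)^{-l/2}\,|\omega|\circ\Phi. \tag{7}$$

Now disintegrate $\nu$ over the endpoint and apply Lemma 3 with $c_t=e^{-tv}$. For Borel functions $\varphi\ge0$ on $G'$ and $g\ge0$ on $L$, and exponents $1\le m<m'$, this gives
$$\int_P\varphi(\gamma_1)\,(g\circ\Phi)^m\,d\nu\le C\,\|g\|_{m'}^m\int_{G'}\varphi\,da. \tag{8}$$
The function $J^{-q/2}\le J^{-1}$ is integrable. Hence (7) and (8) show that $\Phi^*$ is bounded from one-forms in $L^s(\nu_e)$ to one-forms in $L^q(\nu)$. Put $\beta=\Phi^*\alpha$.

**Step 2: remove the cut locus.** Take $\alpha_n$ from Lemma 4(a) and $\chi_n$ from Lemma 2, and set
$$\beta_n=\chi_n(\gamma_1)\,\Phi^*\alpha_n .$$
This form is elementary, because $\Phi(\gamma)_t$ is a smooth function of $(\gamma_t,\gamma_1)\in G\times G'$ and $\chi_n$ has compact support in $G'$. By Step 1 and dominated convergence, $\beta_n\to\beta$ in $L^q(\nu)$. Finite-dimensional calculus gives
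$$d\beta_n=d\big(\chi_n(\gamma_1)\big)\wedge\Phi^*\alpha_n+\chi_n(\gamma_1)\,\Phi^*d\alpha_n .$$
By Lemma 2, (7) and (8),
$$\|d\beta_n\|_{L^1(\nu)}\le C\|\alpha_n\|_s\int_{\{J\le2/n\}}J^{-1}\,da+C\|d\alpha_n\|_s\int_{G'}J^{-1}\,da\longrightarrow0 .$$

So Lemma 5 applies to $\beta$. After passing to a subsequence, its cylindrical functions $F_n$ satisfy
$$\|F_1\|_{L^q(\nu)}+\sum_n\Big(\|F_{n+1}-F_n\|_{L^q(\nu)}+\|dF_n-\beta\|_{L^q(\nu)}\Big)\le C\|\alpha\|_p. \tag{9}$$

**Step 3: restrict to one endpoint.** By Jensen's inequality,
$$\int_G\|\cdot\|_{L^q(\nu_a)}\,\kappa_1(a)\,da\le\|\cdot\|_{L^q(\nu)} .$$
Hence there is a point $a\in G'$ for which (9) holds with $\nu_a$ in place of $\nu$. Put $v=\log a$ and define $\iota:L\to P$ by $\iota(\ell)_t=e^{tv}\ell_t$. Its derivative $h\mapsto(\mathrm{Ad}(e^{tv})h_t)_t$ is bounded on $H_0$, uniformly in $a$. Since $\Phi\circ\iota$ is the identity, $\iota^*\beta=\alpha$.

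The functions $f_n=F_n\circ\iota$ are cylindrical on $L$, and $df_n-\alpha=\iota^*(dF_n-\beta)$. Lemma 3 with $c_t=e^{tv}$ gives $\|g\circ\iota\|_r\le C\|g\|_{L^q(\nu_a)}$. Therefore
$$\|f_1\|_r+\sum_n\big(\|f_{n+1}-f_n\|_r+\|df_n-\alpha\|_r\big)\le C\|\alpha\|_p .$$
Thus $f_n$ converges in $\mathbb D^{1,r}(L)$ to a function $f$ with $df=\alpha$ and $\|f\|_r\le C\|\alpha\|_p$.

Finally, let $p=2$. By the chain rule, $\psi(f)$ is a bounded element of $\mathbb D^{1,r}(L)$ with differential $\psi'(f)\alpha\in L^2$. By Lemma 4(b) it lies in $\mathbb D^{1,2}(L)$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* The form $\alpha$ is closed and lies in $L^2$. Take $f$ from Theorem 1, applied with exponent $2$ and any $r\in(1,2)$. This gives (1).

The identity in (2) holds for a cylindrical function and its differential. By Lemma 3, the translations $g\mapsto g(e^{sh}\,\cdot)$ are bounded from $L^r(\nu_e)$ to $L^1(\nu_e)$, uniformly for bounded $s$. So the identity passes to limits in $\mathbb D^{1,r}(L)$, for either sign of $\varepsilon$.

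For (3), it now suffices that $g(e^{sh}\,\cdot)\to g$ in $L^q$ as $s\to0$, where $g=\alpha(h)\in L^2$ and $1\le q<2$. This is clear for cylindrical $g$. It follows for all $g\in L^2$ by density and Lemma 3. ∎

*Proof of Theorem B.* The two summands are orthogonal because $d^2=0$. Let $\alpha\in L^2$ be orthogonal to the second. Then $\alpha$ satisfies (2), so $\alpha=df$ by Theorem 1. The functions $K\tanh(f/K)$ lie in $\mathbb D^{1,2}(L)$, so their differentials lie in the first summand. These differentials are $\cosh^{-2}(f/K)\,\alpha$, and they tend to $\alpha$ in $L^2$ as $K\to\infty$. This proves the decomposition.

If $\square\alpha=0$, then by the definition of $\square$ there are cylindrical forms $\alpha_n\to\alpha$ with $d\alpha_n\to0$ and $d^*\alpha_n\to0$ in $L^2$. So $\alpha$ is orthogonal to both summands, and $\alpha=0$. ∎

## 6. The statement on the Wiener submanifold

It remains to translate the result into the language of [A2, Theorem 2.1]. Quasi-sure analysis appears here only because that statement is phrased in it.

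Take a quasi-continuous version of $X$. Let $S=\{X_1=e\}\subset W$, with its probability measure $\mu_e=\kappa_1(e)^{-1}\delta_e(X_1)\mu$ and its exterior derivative $d_S$. We use two standard facts about these objects.

* **(S1)** $X$ maps $\mu_e$ to $\nu_e$. For $k\ge0$ and $q>1$, the pull-back $X^*$ identifies the spaces $\mathbb D^{k,q}$ of functions and forms on $L$ with those on $S$, and carries $d$ to $d_S$ ([A1, Lemma 3.3 and Proposition 3.6]; see also [Sh2]).
* **(S2)** For $q>1$ and $k$ large, the quasi-continuous version $\tilde F$ of any $F\in\mathbb D^{k,q}(W)$ is $\mu_e$-integrable, and $\int\tilde F\,d\mu_e=\lim_{\varepsilon\to0}E[F\mid\operatorname{dist}(X_1,e)<\varepsilon]$ ([IW, Ch. V], [Su]).

**Corollary 6.** *Let $1<q<p<2$, and let $\theta\in L^2\cap\mathbb D^{\infty,p}$ be a one-form on $S$ with $d_S\theta=0$. There is $F\in\bigcap_k\mathbb D^{k,q}(W)$ such that $u=\tilde F|_S$ lies in $\mathbb D^{1,q}(S)$ and $d_Su=\theta$. Moreover $\psi_K(u)\in\mathbb D^{1,2}(S)$ and $d_S\psi_K(u)=\psi_K'(u)\theta$.*

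Aida's theorem provides cutoffs $\rho_n\to1$ and Sobolev functions $f_n$ on $W$ that represent the primitive on $S\cap\{\rho_n\ne0\}$. Corollary 6 gives it with $\rho_n\equiv1$ and $f_n=\tilde F$. Its items (i), (ii) and (v) are then the corollary itself. Items (iii) and (iv) become
$$u\eta\in L^1(\mu_e),\qquad \int_S u\,d_S^*\zeta\,d\mu_e=\int_S(\theta,\zeta)\,d\mu_e$$
for functions $\eta$ and one-forms $\zeta$ of class $\mathbb D^\infty$. Both hold because $u\in\mathbb D^{1,q}(S)$, while $\eta$, $\zeta$ and $d_S^*\zeta$ have all moments.

*Proof.* By (S1), $\theta=X^*\alpha$ for a closed $\alpha\in L^2\cap\mathbb D^{\infty,p}$ on $L$. Choose $r\in(q,p)$, and let $f\in\mathbb D^{1,r}(L)$ be the primitive given by Theorem 1 with exponent $2$. For $\chi\in C_c^\infty(G')$ and a Hilbert-space-valued function $g$ on $L$, put
$$T_\chi g=\chi(X_1)\,g(\Phi(X)).$$
By (8), $\|T_\chi g\|_{L^q(\mu)}\le C\|g\|_r$. Let $F=T_\chi f$, where $\chi=1$ near $e$. By (S1), it suffices to prove that $F\in\mathbb D^{k,q}(W)$ for all $k$, and that $\tilde F=f\circ X$ almost everywhere on $S$.

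*Regularity.* Let $\partial g$ denote the componentwise derivative $h\mapsto\partial_hg$. The Sobolev norms on $L$ use the Levi-Civita derivative. On one-forms this is $\partial+\Gamma$, where
$$(\Gamma\xi)(h,k)=\int_0^1\langle\dot\xi_t,[h_t,\dot k_t]\rangle\,dt .$$
The constant operator $\Gamma$ is bounded from $H_0^*$ to the Hilbert tensor product $H_0^*\otimes H_0^*$, since $\sum_i|h_i(t)|^2\le\dim G$ for an orthonormal basis $(h_i)$. So $\partial$ defines equivalent Sobolev norms of every order. In particular, $f,\ \partial f=\alpha,\ \partial^2f,\dots$ all lie in $\mathbb D^{1,r}$.

Let $\chi'\in C_c^\infty(G')$ equal $1$ on the support of $\chi$. For cylindrical $g$, and by closure for $g\in\mathbb D^{1,r}$, the chain rule gives
$$D(T_\chi g)=D(\chi(X_1))\otimes T_{\chi'}g+(T_{\chi'}\partial g)\circ\big(\chi(X_1)A_{X_1}\big)\circ U. \tag{10}$$
Iterating (6) shows that each $D^iX_t$ has a kernel on $[0,1]^i$ that is bounded uniformly in $t$ and $w$. The operator $U$ multiplies $\dot h_t$ pointwise by $\mathrm{Ad}(X_t)$, and $a\mapsto\chi(a)A_a$ is a smooth operator-valued function on $G$. By Leibniz's rule, the multiplications in (10) preserve $\mathbb D^{k,q}(W)$. Induction on $k$ now gives $T_\chi\partial^lf\in\mathbb D^{k,q}(W)$ for all $k$, $l$ and $\chi$.

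*Restriction to $S$.* For a cylindrical function $\phi$ and $g\in L^r(\nu_e)$,
$$E\big[T_\chi g\cdot\phi(X)\,\big|\,\operatorname{dist}(X_1,e)<\varepsilon\big]\longrightarrow\int_L g\phi\,d\nu_e\qquad(\varepsilon\to0).$$
For cylindrical $g$ this follows from the continuity of bridge expectations in the endpoint. It extends to all $g$ because Lemma 3 bounds the left side by $C\|g\|_r$, uniformly in $\varepsilon$. Taking $g=f$ and using (S2), we get
$$\int_S(\tilde F-f\circ X)\,\phi(X)\,d\mu_e=0$$
for every cylindrical $\phi$. By (S1) with $k=0$, the map $X$ generates the $\sigma$-field of $S$ up to null sets. Hence $\tilde F=f\circ X$ almost everywhere on $S$. ∎

**Remark.** The proof uses the group structure, and does not address the extension to manifolds with $\pi_2=0$ that is mentioned in a remark in [A2]. Theorem 1 also makes no claim at the endpoint $r=p=2$, which would amount to a spectral gap on $L$.
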